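# A short proof that automorphism groups of Hrushovski generic structures are not amenable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghadernezhad, Khalilian and Pourmahdian proved that a generic structure containing a tree-pair fails the convex Ramsey property. They deduced that Hrushovski's structures with rational coefficients have non-amenable automorphism groups. We derive both results from one averaging identity. For the first we root a forest. For the second we repeatedly delete a vertex of least degree. We use no Ramsey correspondence, no colouring matrices, and no matching or orientation theorem.

## 1. Known proofs and what is new

A topological group is *amenable* if every continuous action on a nonempty compact Hausdorff space (a *flow*) has an invariant Borel probability measure. It is *extremely amenable* if every flow has a fixed point, which implies amenability.

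**Known proofs.** The main theorem of Ghadernezhad, Khalilian and Pourmahdian [GKP, Theorem 40] says that a tree-pair with six copies violates the convex Ramsey property. The proof uses a case analysis of a 6×6 matrix and an inductive colouring. They then construct a tree-pair by predimension calculations and apply a version of Moore's correspondence [Mo] between amenability and the convex Ramsey property. This yields their results on uncollapsed, ordered and collapsed Hrushovski structures [GKP, Theorems 43, 44, 46]. Etesami and Ghadernezhad [EG] extended the method to irrational coefficients using random matrices.

The simplest previous proof of non-amenability that I know is due to Evans, Hubička and Nešetřil [EHN, Theorem 3.8], who acknowledge Tsankov. It has three ingredients:

1. the theorem that a $k$-sparse graph has an orientation with out-degrees at most $k$ [EHN, Theorem 3.4], usually derived from Hall's marriage theorem;
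2. an action on a sparse graph with an edge $ab$ for which the stabiliser orbits $G_a b$ and $G_b a$ are both infinite;
3. an average of the out-degree over the flow of orientations.

**What is new.** We keep the averaging idea (3), which is theirs. We eliminate (1), and we replace (2) by one finite star. Here is the entire argument for the generic graph $M$ of the predimension $\alpha|V|-|E|$, where $\alpha\ge1$.

> Every nonempty finite subgraph of $M$ has a vertex of degree at most $2\alpha$. Put that vertex last and repeat. By compactness, the linear orders of $M$ in which every vertex has at most $2\alpha$ earlier neighbours form a nonempty flow. Take a closed star in $M$ with $n>4\alpha$ leaves. Each of its edges is closed, so some automorphism reverses it. Under an invariant measure, each leaf therefore precedes the centre with probability $1/2$. Hence $n/2\le2\alpha$, a contradiction.

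The argument of [EHN] is also short once (1) is granted. The present one is simpler because it needs no such theorem. It also works directly in every arity, so it covers the strongly minimal set without interpreting a graph in it.

Since infinite orbits are not needed, the same averaging proves the tree-pair theorem, where the relevant forest may be locally finite. For non-amenability, three copies turn out to suffice in place of six.

The two combinatorial devices are classical. The order is the smallest-last order [MB]; see [Su] for related acyclic orientations in Hrushovski constructions. The colouring of the forest imitates the paradoxical decomposition of a free group.

## 2. Statements

Let $(\mathcal K,\le)$ be a smooth class with amalgamation, let $M$ be its generic structure, and let $G=\mathrm{Aut}(M)$ carry the topology of pointwise convergence. Write $\mathrm{Emb}(A,N)$ for the set of embeddings of $A$ onto $\le$-closed substructures of $N$. We call their images *closed copies* of $A$.

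We use only the following standard properties of generic structures [KL; EHN, §2.1].

- The finite substructures of $M$ belong to $\mathcal K$.
- Closed embeddings compose, and a closed subset of $M$ is closed in every finite set containing it.
- For each $A\in\mathcal K$, the set $\mathrm{Emb}(A,M)$ is nonempty and $G$ acts transitively on it.

The *convex Ramsey property* says that for all $A\le B$ in $\mathcal K$ and all $f:\mathrm{Emb}(A,M)\to\{0,1\}$, there is a finitely supported random $\Lambda\in\mathrm{Emb}(B,M)$ such that
$$|\mathbb E f(\Lambda\eta)-\mathbb E f(\Lambda\eta')|\le\tfrac12\qquad\text{for all }\eta,\eta'\in\mathrm{Emb}(A,B).$$
Allowing convex combinations of the $\eta$'s, as [GKP] do, gives the same condition.

### Tree-pairs

A *tree-pair* [GKP, Definition 39] is a pair $A\le B$ satisfying the following two conditions.

- **(T1)** The images of two distinct members of $\mathrm{Emb}(B,M)$ share at most one closed copy of $A$.
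- **(T2)** There is no cyclic sequence of $l\ge3$ distinct members of $\mathrm{Emb}(B,M)$ such that each intersection of consecutive images contains a closed copy of $A$, while no two of these intersections contain a common one.

**Theorem A.** *Let $A\le B$ be a tree-pair. Let $k$ be the number of closed copies of $A$ in $B$, and let $m=|\mathrm{Emb}(A,B)|$.*

1. *If $k\ge2$ and $m\ge3$, in particular if $k\ge3$, then $G$ is not amenable.*
2. *If $k\ge6$, then the convex Ramsey property fails for the pair $A\le B$.*

Theorem 40 of [GKP] is the case $k=6$. (That paper counts embeddings of $A$ by their images.)

### Hrushovski classes

Fix an integer $r\ge2$ and a real number $\alpha\ge1$. For a finite $r$-uniform hypergraph $Y$ with $e(Y)$ edges, put
$$\delta(Y)=\alpha|Y|-e(Y),\qquad \delta(Z/Y)=\delta(Y\cup Z)-\delta(Y).$$

- The **uncollapsed class** $\mathcal K_\alpha$ consists of the finite hypergraphs all of whose subsets have $\delta\ge0$. Here $Y\le C$ means that $\delta(Z/Y)\ge0$ for all nonempty $Z\subseteq C\setminus Y$.

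- The **collapsed class** $\mathcal K_\alpha^\mu\subseteq\mathcal K_\alpha$ is defined for rational $\alpha$ and has the same relation $\le$. A nonempty set $Z$ disjoint from $Y$ is *0-algebraic* over $Y$ if $\delta(Z/Y)=0$ and $\delta(Z'/Y)>0$ for all nonempty $Z'\subsetneq Z$. It is *minimally* 0-algebraic if it is not also 0-algebraic over a proper subset of $Y$. For each such minimal pair with $Y\neq\emptyset$, the class allows at most $\mu(Y,Z)$ disjoint copies of $Z$ over $Y$, where $\mu(Y,Z)\ge\delta(Y)$ is an integer. The case $r=3$, $\alpha=1$ gives Hrushovski's strongly minimal set [Hr].

- The **$\omega$-categorical class** $\mathcal K_\alpha^F\subseteq\mathcal K_\alpha$ requires $\delta(Y)\ge F(|Y|)$ for all subsets $Y$, and defines closedness by the strict inequality $\delta(Z/Y)>0$. The increasing unbounded function $F$ is chosen so that the class contains an edge and has free amalgamation.

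The *ordered version* of a class consists of all expansions of its members by a linear order, and possibly by finitely many further unrestricted relations. Closedness is read in the underlying hypergraph.

**Theorem B.** *Let $M$ be a generic structure for $\mathcal K_\alpha$, $\mathcal K_\alpha^\mu$ or $\mathcal K_\alpha^F$, or for the ordered version of one of them. For $\mathcal K_\alpha^\mu$ and $\mathcal K_\alpha^F$ assume $(r,\alpha)\ne(2,1)$. Then $G$ is not amenable, and hence not extremely amenable.*

For graphs the proof also exhibits a colouring that violates the convex Ramsey property, which is the conclusion of [GKP, Theorem 43]. The auxiliary tree-pair constructed there is no longer needed, and we do not reconstruct it. Section 6 settles the excluded collapsed case, in which the group can be amenable.

## 3. The averaging lemma

**Lemma.** *Let $A\le B$, and let $\eta_{ij}\in\mathrm{Emb}(A,B)$ for $1\le i\le q$ and $1\le j\le n$. Given a colouring $c:\mathrm{Emb}(A,M)\to\{1,\dots,q\}$, define the* score *of $\Lambda\in\mathrm{Emb}(B,M)$ by*
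$$s_c(\Lambda)=\#\{(i,j):c(\Lambda\eta_{ij})=i\}.$$
*If some colouring has all scores greater than $n$, or all scores less than $n$, then $G$ is not amenable.*

*Proof.* The colourings that satisfy the given inequality for every $\Lambda$ form a nonempty, closed, $G$-invariant subset of $\{1,\dots,q\}^{\mathrm{Emb}(A,M)}$. This is a flow, because stabilisers of embeddings are open.

Suppose it has an invariant probability measure. By transitivity, $p_i=\mathbb P(c(\gamma)=i)$ does not depend on $\gamma\in\mathrm{Emb}(A,M)$. So any fixed $\Lambda$ has expected score $n(p_1+\dots+p_q)=n$, a contradiction. ∎

## 4. Proof of Theorem A

Join each $\Lambda\in\mathrm{Emb}(B,M)$ to the closed copies of $A$ contained in $\Lambda(B)$. This bipartite graph is a forest. Indeed, (T1) excludes 4-cycles. In a longer cycle, (T1) shows that consecutive $\Lambda$'s share only the copy lying between them, so the cycle violates (T2).

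By transitivity, every closed copy of $A$ has a neighbour. We may therefore root each component at some $\Lambda$, and then every closed copy of $A$ has a parent.

Write $\mathrm{Emb}(A,B)=\{\eta_1,\dots,\eta_m\}$. Colour each $\gamma\in\mathrm{Emb}(A,M)$ by its position in its parent:
$$c(\gamma)=i\quad\Longleftrightarrow\quad\gamma=\Lambda\eta_i,\ \text{ where $\Lambda$ is the parent of }\gamma(A).$$
Every neighbour of a vertex $\Lambda$ is its child or its parent. Hence
$$c(\Lambda\eta_i)=i\quad\text{unless $\Lambda\eta_i(A)$ is the parent of $\Lambda$.}\tag{$*$}$$

**(1)** Each closed copy of $A$ in $B$ is the image of $m/k$ of the $\eta_i$. By $(*)$, every $\Lambda$ satisfies $c(\Lambda\eta_i)=i$ for at least $m-m/k\ge m/2>1$ indices. Apply the Lemma with $q=m$ and $n=1$.

**(2)** Number the embeddings so that $\eta_1,\dots,\eta_6$ have distinct images. Let $f(\gamma)=1$ if $c(\gamma)\le3$, and $f(\gamma)=0$ otherwise. By $(*)$, the word $f(\Lambda\eta_1)\cdots f(\Lambda\eta_6)$ differs from $111000$ in at most one place. (The six words with one difference are the rows of the matrix in [GKP].) So
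$$\sum_{i=1}^3\bigl(f(\Lambda\eta_i)-f(\Lambda\eta_{i+3})\bigr)\ge2\qquad\text{for every }\Lambda.$$
For any random $\Lambda$, one of the three terms has expectation at least $2/3>1/2$. ∎

## 5. Proof of Theorem B

A *star* is a union of edges, any two of which meet exactly in a fixed vertex $a$, the centre.

**Step 1. Every finite star belongs to the class, and its edges are closed in it.**

Let $Y$ be $\{a\}$ or an edge of the star, and let $Z$ be a nonempty set of further vertices. Each edge gained by adding $Z$ uses $r-1$ vertices of $Z$ that lie in no other edge. Thus
$$\delta(Z/Y)\ge\Bigl(\alpha-\frac1{r-1}\Bigr)|Z|\ge0,$$
and the last inequality is strict unless $(r,\alpha)=(2,1)$. So the centre and the edges are closed.

Sets avoiding $a$ contain no edge, so every nonempty subset of the star has $\delta>0$. Hence the star lies in $\mathcal K_\alpha$. It lies in $\mathcal K_\alpha^F$ because it is a free amalgam of edges over $a$.

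For $\mathcal K_\alpha^\mu$, we have $\mu(Y,Z)\ge\delta(Y)>0$ for all minimal pairs in the star. So it suffices to rule out two disjoint copies of a minimally 0-algebraic set over the same base $Y$. One of the copies, say $Z$, avoids $a$. Each of its vertices lies in just one edge, so
$$0=\delta(Z/Y)\ge(\alpha-1)|Z|.$$
This forces $\alpha=1$, and it forces each vertex of $Z$ to form an edge with $r-1$ vertices of $Y$. By the two minimality conditions, $Z$ is a single vertex and $Y\cup Z$ is an edge. The other copy gives a second edge containing $Y$, so $r-1=|Y|=1$. This is the excluded case $(r,\alpha)=(2,1)$.

**Step 2. There is a linear order $\prec$ on $M$ in which each vertex is the last vertex of at most $d=\lfloor r\alpha\rfloor$ edges.**

A nonempty finite set $Y\subseteq M$ contains at most $\alpha|Y|$ edges, so some vertex lies in at most $d$ of them. Put it last, and order the rest of $Y$ by induction. A violation of the condition involves only finitely many vertices, so compactness gives the order on $M$. It is unrelated to any order in the language.

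**Step 3. Apply the Lemma.**

Let $A$ be a single edge on $\{1,\dots,r\}$, let $n=2d+1$, and let $B$ be a star with $rn$ edges. Index these edges by the pairs $(i,j)$ with $1\le i\le r$ and $1\le j\le n$. Let $\eta_{ij}$ be a bijection from $A$ onto edge $(i,j)$ with $\eta_{ij}(i)=a$.

In the ordered case, give $A$ its natural order, and order $B$ so that every $\eta_{ij}$ is increasing. This is possible because the edges share only $a$. Leave any further relations empty. By Step 1, $\eta_{ij}\in\mathrm{Emb}(A,B)$ in every case.

Colour $\gamma\in\mathrm{Emb}(A,M)$ by the index $i$ for which $\gamma(i)$ is the $\prec$-last vertex of $\gamma(A)$. The score of $\Lambda$ is then the number of edges of $\Lambda(B)$ whose last vertex is $\Lambda(a)$. This is at most $d<n$. By the Lemma, $G$ is not amenable. ∎

When $r=2$, the colouring $f=c-1$ satisfies
$$\sum_{j=1}^n\bigl(f(\Lambda\eta_{1j})-f(\Lambda\eta_{2j})\bigr)=n-s_c(\Lambda)\ge d+1>\frac n2$$
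for every $\Lambda$. For any random $\Lambda$, some term has expectation greater than $1/2$. So the convex Ramsey property fails too.

## 6. Two points of scope

This section is not needed for Theorems A and B. It treats two places where the statements on collapsed classes in [GKP] need qualification.

### Collapsed graphs with $\alpha=1$

Let $\mu_0$ be the value of $\mu$ on the pair consisting of a vertex and one neighbour. The definition permits any $\mu_0\ge1$.

**Proposition.** *For $r=2$, the automorphism group of the generic structure of $\mathcal K_1^\mu$ is non-amenable if and only if $\mu_0\ge3$.*

*Proof.* Suppose $\mu_0\ge3$. By the analysis in Step 1, the only bound a star could violate is $\mu_0$. So the star $B$ with centre $a$ and leaves $b_1,b_2,b_3$ is in the class.

The closed edges of $M$ form a forest, since an edge has $\delta=1$ and the vertex set of a cycle has $\delta\le0$. Root each component, and colour each embedded closed edge by the position of its child vertex. Put $\eta_{1j}=(a,b_j)$ and $\eta_{2j}=(b_j,a)$. Then $c(\Lambda\eta_{ij})=i$ exactly when $\Lambda(b_j)$ is the parent of $\Lambda(a)$. Every score is at most $2<3$, so the Lemma applies.

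Now suppose $\mu_0\le2$. Then $M$ has maximum degree at most 2, so each component has a finite or infinite dihedral automorphism group. The automorphisms supported on finitely many components form a dense subgroup of $G$. This subgroup is a directed union of virtually abelian groups, so it is amenable. Therefore $G$ is amenable. ∎

The other case excluded from Theorem B, namely $\mathcal K_1^F$ with $r=2$, is degenerate: its connected members have bounded size.

### Ordered collapsed classes

Theorem B assumes that a generic structure exists. The class of all orderings of $\mathcal K_\alpha^\mu$ fails amalgamation as soon as it contains a minimal pair $(Y,Z)$ with $Y\ne\emptyset$.

To see this, choose $C\ge Y$ in the class with the largest possible number $t\ge1$ of disjoint copies of $Z$ over $Y$. Fix an order on $Y$. Extend it to $C$ once with $C\setminus Y$ above $Y$, and once with $C\setminus Y$ below $Y$. An amalgam over $Y$ would contain $2t$ disjoint copies.

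The statement that remains meaningful without amalgamation is the failure of the one-point Ramsey property [GKP, Corollary 24]. Step 2 gives this in every arity. Colour the vertices of any finite member greedily along $\prec$ with $d+1$ colours. Each edge ending at the current vertex forbids at most one colour, so we can avoid all monochromatic edges.

## References

Theorem numbers refer to the arXiv versions.

- **[EG]** O. Etesami, Z. Ghadernezhad, *Convex Ramsey matrices and non-amenability of automorphism groups of generic structures*, arXiv:1711.02049.
- **[EHN]** D. M. Evans, J. Hubička, J. Nešetřil, *Automorphism groups and Ramsey properties of sparse graphs*, Proc. London Math. Soc. 119 (2019), 515–546; arXiv:1801.01165.
- **[GKP]** Z. Ghadernezhad, H. Khalilian, M. Pourmahdian, *Automorphism groups of generic structures: extreme amenability and amenability*, arXiv:1508.04628.
- **[Hr]** E. Hrushovski, *A new strongly minimal set*, Ann. Pure Appl. Logic 62 (1993), 147–166.
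- **[KL]** D. W. Kueker, M. C. Laskowski, *On generic structures*, Notre Dame J. Formal Logic 33 (1992), 175–183.
- **[MB]** D. W. Matula, L. L. Beck, *Smallest-last ordering and clustering and graph coloring algorithms*, J. ACM 30 (1983), 417–427.
- **[Mo]** J. T. Moore, *Amenability and Ramsey theory*, Fund. Math. 220 (2013), 263–280.
- **[Su]** R. Sullivan, *Flows of linear orders on sparse graphs*, arXiv:2406.04433.
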